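\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{On the optimal local theory for the Dysthe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the largest space of Sobolev type in which the two dimensional Dysthe equation has a smooth local flow. It is given by the Fourier weight $(\jb{\xi}/\jb{(\xi,\mu)})^{1/4}$ and it strictly contains $L^2$. No smallness of the data is required. In particular the equation is locally well-posed in $H^s$ for every $s\geq0$, and we show that norm inflation occurs for every $s<0$. We also prove unconditional uniqueness in $H^{2/3}$, the largest $H^s$ on which the nonlinearity is a continuous map into distributions. The main tool is an endpoint bilinear smoothing effect for the Duhamel term.
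\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The envelope of a slowly modulated wavetrain on deep water is described to leading order by a cubic Schr\"odinger equation. Dysthe \cite{Dysthe} computed the next correction, and his model is now used in the prediction of rogue waves \cite{FarSap}. In the normalization of \cite{GKS} it reads
\begin{equation}\label{eq:Dysthe}
\begin{split}
&\pa_tu-\tfrac1{16}\pa_x^3u+\tfrac i8\pa_x^2u+\tfrac12\pa_xu-\tfrac i4\pa_y^2u+\tfrac38\pa_x\pa_y^2u\\
&\qquad=-\tfrac i2|u|^2u-\tfrac32|u|^2\pa_xu-\tfrac14u^2\pa_x\bar u+\tfrac i2u\,\pa_x^2|\nabla|^{-1}(|u|^2),
\end{split}
\end{equation}
with $(x,y)\in\R^2$ and $u|_{t=0}=u_0$. Smooth solutions conserve the $L^2$ norm, which is also the norm preserved by the scaling of the top order terms. No conserved energy is known.

Koch and Saut \cite{KochSaut} solved \eqref{eq:Dysthe} locally in $H^{3/2}$. Grande, Kurianski and Staffilani \cite{GKS} proved local well-posedness in $H^s$ for $s>1$, and showed that the flow is not $C^3$ for $s<0$. Mosincat, Pilod and Saut \cite{MPS} then obtained local well-posedness for all $s>0$, and global well-posedness for small data in $L^2$. To our knowledge these are the best results available; see the recent account in \cite{BG}. They do not cover large data in $L^2$, and they leave room for a continuous flow when $s<0$.

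They also do not say whether $L^2$ is the true limit of the theory. Write $\zeta=(\xi,\mu)$ for the frequency. The dispersion at large $\zeta$ has strength $|\zeta|$ in every direction, while the nonlinearity only costs a factor $|\xi|$. Waves with $|\xi|\ll|\mu|$, which we call \emph{thin}, are therefore weakly nonlinear, and one may hope to allow them infinite mass. Their self-interaction suggests the weight $(\jb\xi/\jb\zeta)^{1/2}$. The correct exponent turns out to be $1/4$. It is dictated by the head-on collision of a thin wave with a wave whose frequency is close to the $\xi$ axis.

Anisotropic weights were used by Correia and Kinoshita \cite{CK} to reach critical regularity for the modified Zakharov--Kuznetsov equation. There the weight compensates for a degeneracy of the dispersion, and the resulting space is smaller than $L^2$.

\subsection{Statement of results}

For a weight $m>0$ on $\R^2$, let $H_m$ be the space with norm $\|m\widehat f\|_{L^2}$. We set
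\[
w(\zeta)=\Big(\frac{\jb\xi}{\jb\zeta}\Big)^{1/4},\qquad \cH^s=H_{\jb\zeta^sw},\qquad \cH=\cH^0 .
\]
Then $H^s\subsetneq\cH^s$. For instance, $\cH$ contains $a(x)b(y)$ whenever $a\in H^{1/4}(\R)$ and $b\in H^{-1/4}(\R)$. Let $W(t)$ be the linear flow of \eqref{eq:Dysthe}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $s\geq0$ and $u_0\in\cH^s$. There are a maximal time $T^*\in(0,\infty]$, independent of $s$, and a unique solution $u$ of \eqref{eq:Dysthe} on $[0,T^*)$ such that
\[
u-W(t)u_0\in X^s([0,T])\subset C([0,T],H^s)\qquad\text{for all }T<T^*.
\]
For each such $T$, the map $u_0\mapsto u-W(t)u_0$ is defined and real analytic from a neighborhood of $u_0$ in $\cH^s$ to $C([0,T],H^s)$. In particular, \eqref{eq:Dysthe} is locally well-posed in $\cH^s$ and in $H^s$, for data of any size, whenever $s\geq0$.
\end{thm}

The space $X^s$ is defined in Section \ref{sec:spaces}. For rough $u$ the nonlinearity is the limit of its values on frequency truncations of $u$; we prove that this limit exists. Once the nonlinearity makes sense at each fixed time, the auxiliary space is not needed.

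\begin{thm}\label{thm:unique}
Two distributional solutions of \eqref{eq:Dysthe} in $L^\infty([0,T],H^{2/3})$ with the same initial datum coincide.
\end{thm}

For $s<2/3$ the nonlinearity has no continuous extension from $H^s$ to distributions; see Remark \ref{rk:23}.

Next we show that $\cH$ cannot be enlarged. We call a measurable weight $m>0$ \emph{admissible} if $m(\zeta)\lesssim m(\zeta')$ whenever the ratios $\jb\xi/\jb{\xi'}$ and $\jb\mu/\jb{\mu'}$ lie in $[\frac12,2]$. This includes $w$ and all the usual isotropic and anisotropic Sobolev weights, with or without logarithmic factors.

\begin{thm}\label{thm:optimal}
Let $m$ be admissible and $T>0$. Suppose that there is a $C^3$ map from a neighborhood of the origin in $H_m$ to $C([0,T],H_m)$ which agrees with the flow of Theorem \ref{thm:main} on data with compact Fourier support. Then $m\gtrsim w$, that is, $H_m\subset\cH$.
\end{thm}

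In the isotropic scale even continuity fails, and it fails at every point.

\begin{thm}\label{thm:inflation}
Let $s<0$, $f\in H^s$ and $\varepsilon>0$. There are $u_0\in H^\infty$ and $0<t<\min\{\varepsilon,T^*(u_0)\}$ such that $\norm{u_0-f}_{H^s}<\varepsilon$ and $\norm{u(t)}_{H^s}>1/\varepsilon$.
\end{thm}

\begin{cor}
The Dysthe equation is locally well-posed in $H^s(\R^2)$ if and only if $s\geq0$.
\end{cor}

\begin{rk}
We use the change of variables and the Strichartz estimates of \cite{MPS}, and we pass from small to large data in the spirit of Hadac, Herr and Koch \cite{HHK}. For data in $L^2$ these ingredients would suffice. In $\cH$ the bilinear estimate for a thin wave is an endpoint estimate, and it cannot absorb the logarithm that is lost when it is transferred to the space $V^2$. The new step is Proposition \ref{prop:double}, which proves that estimate directly for the Duhamel term.
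\end{rk}

\begin{rk}
Two questions remain open. We have not been able to decide whether $T^*=\infty$ for data of large mass; we only obtain the blow-up criterion in Remark \ref{rk:blowup}. For the modified Novikov--Veselov system, which has the same dispersion, Nachman, Perry and Tataru \cite{NPT} proved global existence by inverse scattering, a tool that is not available here. Also, Theorem \ref{thm:optimal} does not exclude a merely continuous flow in an anisotropic space larger than $\cH$.
\end{rk}

\subsection{Outline}

Section \ref{sec:Str} normalizes the equation and collects Strichartz estimates. Section \ref{sec:smoothing} contains the smoothing effect and the function spaces, and Section \ref{sec:tri} the trilinear estimates. Theorems \ref{thm:main} and \ref{thm:unique} are proved in Section \ref{sec:contraction}, and Theorems \ref{thm:optimal} and \ref{thm:inflation} in Section \ref{sec:ill}. Two technical lemmas are left to the appendix.

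\subsection{Notation}

The numbers $K,M,N$ belong to $\{1,2,4,\dots\}$. Fix an even $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. The operators $P_{\le N}$, $Q_{\le K}$, $R_{\le M}$ have symbols $\psi(|\zeta|/N)$, $\psi(\xi/K)$, $\psi(\mu/M)$. We put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$, and define $Q_K$, $R_M$ likewise.

The \emph{spectrum} of a function is the support of its spatial Fourier transform. A function \emph{has frequency $N$} if its spectrum lies in $\{N/2\le|\zeta|\le2N\}$, or in $\{|\zeta|\le2\}$ when $N=1$. Given $N$ and $N'$ we write
\[
N_+=\max\{N,N'\},\qquad r=r(N,N')=\min\{N,N'\}/N_+ .
\]
Spatial translations are denoted by $\tau_h$. A \emph{multiplier of size $B$} is the convolution with a measure on $\R^2$ of total variation $O(B)$. It multiplies any of our translation invariant norms by at most $O(B)$.

Space-time norms are taken over $I\times\R^2$, where $I$ is a compact interval of length at most one. By time translation we may assume $I=[0,T]$.

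\section{Strichartz estimates}\label{sec:Str}

\subsection{A change of variables}

As in \cite{MPS}, we first remove the lower order linear terms. Set
\[
u(t,x,y)=e^{i(\frac23x-\frac8{27}t)}\,U\big(\tfrac t{16},\,x-\tfrac5{12}t,\,\tfrac y{\sqrt2}\big).
\]
Renaming $U$ as $u$, equation \eqref{eq:Dysthe} becomes
\begin{equation}\label{eq:normal}
\pa_tu+i\phi(D)u=\cN(u,u,u),\qquad \phi(\zeta)=\xi^3-3\xi\mu^2,
\end{equation}
where, with $\Lambda(\zeta)=\xi^2(\xi^2+\mu^2/2)^{-1/2}$,
\[
\cN(u_1,u_2,u_3)=-\tfrac{64i}3u_1\bar u_2u_3-24u_1\bar u_2\pa_xu_3-4u_1(\pa_x\bar u_2)u_3-8iu_3\Lambda(D)(u_1\bar u_2).
\]
The transformation preserves $H_m$, up to equivalence of norms, for every admissible $m$. From now on we work with \eqref{eq:normal}, and we write
\[
S(t)=e^{-it\phi(D)},\qquad \cD F(t)=\int_0^tS(t-t')F(t')\,dt' .
\]
Since $\phi$ is odd, $S(t)$ commutes with complex conjugation.

\subsection{Main estimates}

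The first lemma is known \cite{KPV2,MPS}, and we recall its proof.

\begin{lem}\label{lem:free}
If $f,f'\in L^2$ have frequencies $N,N'$, then
\begin{align*}
\norm{S(t)f}_{L^4_{t,x,y}}&\lesssim N^{-1/4}\norm f_{L^2},\\
\norm{S(t)f\cdot S(t)f'}_{L^2_{t,x,y}}&\lesssim r^{1/2}N_+^{-1/2}\norm f_{L^2}\norm{f'}_{L^2}.
\end{align*}
\end{lem}

\begin{proof}
For $N=1$ the first bound is Bernstein's inequality, since $|I|\le1$. As $\det D^2\phi=-36|\zeta|^2$, stationary phase gives the decay $|t|^{-1}$ for waves with $|\zeta|\sim1$. The $TT^*$ argument and scaling then give the first bound for $N\geq2$.

The second bound follows from the first if $N\sim N'$. If $N'\ll N$, the Plancherel theorem and the Cauchy--Schwarz inequality bound the square of the constant by a multiple of
\[
\sup_{\omega,\zeta}\int_{|\zeta'|\le2N',\ |\zeta-\zeta'|\geq N/2}\delta\big(\omega-\phi(\zeta')-\phi(\zeta-\zeta')\big)\,d\zeta' .
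\]
The argument of $\delta$ is a quadratic polynomial in $\zeta'$, so its zero set has length $O(N')$ in the disc. Its gradient is $\gtrsim N^2$, because $|\nabla\phi(\zeta)|=3|\zeta|^2$. Hence the integral is $O(N'/N^2)$.
\end{proof}

We use the spaces $U^p$ and $V^2$ adapted to $S(t)$, which are recalled in the appendix.

\begin{lem}\label{lem:V2}
If $u,u'\in V^2$ have frequencies $N,N'$, then
\begin{align}
\norm{uu'}_{L^2_{t,x,y}}&\lesssim r^{1/4}N_+^{-1/2}\norm u_{V^2}\norm{u'}_{V^2},\label{eq:V2}\\
\norm{P_N\cD(u'F)}_{U^2}&\lesssim r^{1/4}N_+^{-1/2}\norm{u'}_{V^2}\norm F_{L^2_{t,x,y}}.\label{eq:V2dual}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:free} to atoms. The product is bounded on $U^2\times U^2$ with constant $O(r^{1/2}N_+^{-1/2})$, and on $U^4\times U^4$ with constant $O(r^{-1/4}N_+^{-1/2})$. Lemma \ref{lem:UV}(iii), used once in each argument, gives the constant $O(r^{1/2}(1+|\log r|)^2N_+^{-1/2})$ on $V^2\times V^2$. This proves \eqref{eq:V2}, and \eqref{eq:V2dual} follows by Lemma \ref{lem:UV}(ii).
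\end{proof}

\section{Smoothing effect}\label{smoothingeffect}\label{sec:smoothing}

\subsection{Introduction}

The group velocity is $\nabla\phi=(3\xi^2-3\mu^2,-6\xi\mu)$. Consider a thin wave and a second wave with $|\xi|\sim K$ and $|\mu|\sim M$. We will see that they separate quickly in $x$ when $M$ is small, and in $y$ when $M$ is large. We measure this with an interaction Morawetz identity \cite{CKSTT}, in the one-directional form of Planchon and Vega \cite{PV}. The use of such identities for solutions with a source, uniformly over translations, follows Ifrim and Tataru \cite{IT}; see also the div-curl lemma in \cite{TZ}.

Let $c_0$ be a small negative power of $2$ and $\epsilon>0$ a small number. Both are absolute constants, fixed in the proof of Lemma \ref{lem:Mor}. Put $\kappa=c_0\min\{K,N'\}$. If $\kappa\geq1$, let $\cT(K,N')$ be the set of functions $g$ of frequency $N'$, with spectrum in $\{|\xi|\le2\kappa\}$, such that
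\[
\sum_{K'}(K')^{1/2}\norm{Q_{K'}g}_{L^2}^2\le1 .
\]
If $\kappa<1$, let $\cT(K,N')=\{0\}$. These sets increase with $K$. They are invariant under translations, conjugation and $S(t)$.

With a smooth partition of unity, we write each $Q_KR_M$ as a sum of $O_\epsilon(1)$ multipliers $\Pi$ of size $O_\epsilon(1)$, which we call \emph{boxes of type $(K,M)$}. The symbol of $\Pi$ is supported in
\[
\operatorname{supp}(Q_KR_M)\cap\{|\xi-\xi_0|\le\epsilon K,\ |\mu-\mu_0|\le\epsilon M\}
\]
for some $(\xi_0,\mu_0)\in\operatorname{supp}(Q_KR_M)$.

\subsection{Bilinear smoothing effect}

\begin{lem}\label{lem:Mor}
Let $v\in C(I,L^2)$ have frequency $N$ and spectrum in a box of type $(K,M)$. Suppose that $G=\pa_tv+i\phi(D)v\in L^1(I,L^2)$, and set
\[
E=\norm{v(0)}_{L^2}^2+\norm{\bar vG}_{L^1_{t,x,y}}.
\]
Then, for $g\in\cT(2K,N')$,
\[
\norm{v\,S(t)g}_{L^2_{t,x,y}}\lesssim K^{-1/4}N_+^{-1/2}\beta_M(g)\,E^{1/2}.
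\]
The numbers $\beta_M(g)$ depend only on $K,M,N,N'$ and $g$, are invariant under translations of $g$, and satisfy $\sum_M\beta_M(g)^2\lesssim1$.
\end{lem}

\begin{proof}
We may assume that $v,g\neq0$. Then $K\lesssim N\lesssim K+M$ and $K,N'\gtrsim1/c_0$. Fix $K'$ with $g'=Q_{K'}g\neq0$, so that $K'\lesssim c_0\min\{K,N'\}$. Put
\[
z=S(t)g',\qquad M_*=N_+(K'/K)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:claim}
\norm{vz}_{L^2_{t,x,y}}^2\lesssim E\norm{g'}_{L^2}^2\cdot
\begin{cases}M/N_+^2&\text{if }M\le M_*,\\ K'/(KM)&\text{if }M>M_*.\end{cases}
\end{equation}
The implicit constants in Steps 1--3 do not depend on $c_0$ or $\epsilon$.

\textbf{Step 1.} Let $p$ be one of the variables $x,y$. For a function $a$, let $\rho_a(t,p)$ be the integral of $|a|^2$ in the other spatial variable. The equation for $v$ is $\pa_tv=\pa_x^3v-3\pa_x\pa_y^2v+G$. It gives
\[
\pa_t\rho_v+\pa_pj_v=2\operatorname{Re}\int\bar vG,
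\]
where the integral is again in the other variable, and
\[
j_v=3\rho_{\pa_xv}-3\rho_{\pa_yv}-\pa_x^2\rho_v\quad(p=x),\qquad
j_v=-6\operatorname{Re}\int\pa_xv\,\pa_y\bar v\,dx\quad(p=y).
\]
The same holds for $z$, without a source. In particular $\norm{v(t)}_{L^2}^2\le2E$. Both functions have compact spectrum, so we may differentiate $\iint_{p>p'}\rho_v(t,p)\rho_z(t,p')\,dp\,dp'$ in time. Integrating the result over $I$, we find
\begin{equation}\label{eq:Mor}
\Big|\int_I\!\int(j_v\rho_z-\rho_vj_z)\,dp\,dt\Big|\lesssim E\norm{g'}_{L^2}^2 .
\end{equation}
This remains true if $z$ is replaced by any translate. Define
\[
[a,b]=\sup_{h\in\R^2}\Big(\int_I\!\int\rho_a\,\rho_{\tau_hb}\,dp\,dt\Big)^{1/2},\qquad A=[v,z].
\]
The bracket is a translation invariant seminorm in each argument. Moreover $A<\infty$, because $\rho_z$ is bounded.

\textbf{Step 2.} Suppose that $M\le M_*$, and take $p=x$. Then $M+K'\lesssim c_0^{1/2}N_+$, and hence $N_+\lesssim K+N'$. The terms containing $\pa_x^2\rho$ cancel in \eqref{eq:Mor}. Taking the supremum over translates, we get
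\begin{align*}
[\pa_xv,z]^2+[v,\pa_yz]^2&\lesssim E\norm{g'}_{L^2}^2+[\pa_yv,z]^2+[v,\pa_xz]^2\\
&\lesssim E\norm{g'}_{L^2}^2+c_0N_+^2A^2 .
\end{align*}
We have $|\xi|\sim K$ on the spectrum of $v$, and $|\mu|\sim N'$ on that of $z$. So $v$ and $z$ are recovered from $\pa_xv$ and $\pa_yz$ by multipliers of size $1/K$ and $1/N'$, and the left side is $\gtrsim N_+^2A^2$. For $c_0$ small we conclude that $N_+^2A^2\lesssim E\norm{g'}^2_{L^2}$. Bernstein's inequality in $y$ for $v$ gives $\norm{vz}^2_{L^2}\lesssim MA^2$. This is the first case of \eqref{eq:claim}.

\textbf{Step 3.} Suppose that $M>M_*$, and take $p=y$. Since $M_*\gtrsim K^{1/2}$, we have $K,M\geq2$ for $c_0$ small, and so $|\xi_0\mu_0|\geq KM/4$. Also
\[
K'N'\le K'N_+=(K'/K)^{1/2}KM_*\lesssim c_0^{1/2}KM .
\]
The functions $\pa_xv-i\xi_0v$ and $\pa_yv-i\mu_0v$ are obtained from $v$ by multipliers of size $\epsilon K$ and $\epsilon M$. By the Cauchy--Schwarz inequality, for every translate of $z$,
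\[
\int_I\!\int|j_v+6\xi_0\mu_0\rho_v|\,\rho_z\lesssim\epsilon KMA^2,\qquad
\int_I\!\int\rho_v|j_z|\lesssim K'N'A^2 .
\]
Thus \eqref{eq:Mor} yields
\[
KMA^2\lesssim E\norm{g'}^2_{L^2}+(\epsilon+c_0^{1/2})KMA^2,
\]
and the last term is absorbed when $\epsilon$ and $c_0$ are small. Bernstein's inequality in $x$ for $z$ gives $\norm{vz}_{L^2}^2\lesssim K'A^2$. This is the second case of \eqref{eq:claim}.

\textbf{Step 4.} In both cases the last factor in \eqref{eq:claim} equals
\[
(K'/K)^{1/2}N_+^{-1}\min\{M/M_*,M_*/M\}.
\]
Summing over $K'$, we obtain the estimate of the lemma with
\[
\beta_M(g)=\sum_{K'}\min\Big\{\frac M{M_*},\frac{M_*}M\Big\}^{1/2}(K')^{1/4}\norm{Q_{K'}g}_{L^2}.
\]
As $M_*$ is a fixed multiple of $(K')^{1/2}$, Schur's test gives $\sum_M\beta_M(g)^2\lesssim1$.
\end{proof}

\subsection{Doubling the smoothing effect}

For the Duhamel term the gain can be used twice, once for the wave that produces the source and once for the wave that meets the solution. This is a bilinear analogue of the double smoothing effect of Kenig, Ponce and Vega \cite{KPV}. It works because $E$ involves only the product $\bar vG$, to which Lemma \ref{lem:Mor} applies again.

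\begin{prop}\label{prop:double}
Let $f\in L^2$ have frequency $N$, and let $F\in L^2_{t,x,y}$ and $g_1\in\cT(K,N_1)$. Set
\[
v=Q_K\big(S(t)f+P_N\cD(F\,S(t)g_1)\big),\qquad B=K^{-1/4}\max\{N,N_1\}^{-1/2}\norm F_{L^2_{t,x,y}}.
\]
Then, for all $N'$ and all $g\in\cT(2K,N')$,
\[
\norm v_{V^2}+K^{1/4}N_+^{1/2}\norm{v\,S(t)g}_{L^2_{t,x,y}}\lesssim\norm f_{L^2}+B .
\]
\end{prop}

\begin{proof}
Write $Q_K=\sum_\Pi\Pi$, where $\Pi$ runs over the boxes of type $(K,M)$ for all $M$, and decompose $v=\sum_\Pi v_\Pi$ accordingly. The source of $v_\Pi$ is $G_\Pi=\Pi P_N(F\,S(t)g_1)$. It belongs to $L^1(I,L^2)$, since $S(t)g_1$ is bounded. So the corresponding quantity $E_\Pi$ is finite. As $\Pi P_N$ has size $O(1)$, Lemma \ref{lem:Mor} gives
\[
\norm{\bar v_\Pi G_\Pi}_{L^1}\lesssim\norm F_{L^2}\sup_h\norm{v_\Pi\,S(t)\tau_hg_1}_{L^2}\lesssim B\,\beta_M(g_1)E_\Pi^{1/2}.
\]
Therefore $E_\Pi^{1/2}\lesssim\norm{\Pi f}_{L^2}+B\beta_M(g_1)$, and $\sum_\Pi E_\Pi\lesssim\norm f_{L^2}^2+B^2$. A second application of the lemma gives
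\[
K^{1/4}N_+^{1/2}\norm{v\,S(t)g}_{L^2}\lesssim\sum_\Pi\beta_M(g)E_\Pi^{1/2}\lesssim\norm f_{L^2}+B .
\]

For the $V^2$ norm, take the dual of the estimate just proved, with $F=0$ and $g=g_1$. For every interval $J\subset I$ it gives
\[
\Big\|\int_JS(-t)Q_KP_N(F\,S(t)g_1)\,dt\Big\|_{L^2}\lesssim K^{-1/4}\max\{N,N_1\}^{-1/2}\norm F_{L^2(J\times\R^2)}.
\]
It remains to square this and sum over a partition of $I$.
\end{proof}

\subsection{Function spaces}\label{sec:spaces}

For functions of frequency $N$ we define
\begin{align*}
\norm v_{X_N}&=\norm v_{V^2}+\sup_{K,N'}\ \sup_{g\in\cT(K,N')}K^{1/4}N_+^{1/2}\norm{Q_Kv\cdot S(t)g}_{L^2_{t,x,y}},\\
\norm u_{Y_N}&=\inf\big\{\norm f_\cH+\norm v_{X_N}:\ u=S(t)f+v,\ f\text{ of frequency }N\big\}.
\end{align*}
These norms are invariant under translations and conjugation, and they decrease when $I$ shrinks. Proposition \ref{prop:double} with $F=0$, applied to atoms, and Lemma \ref{lem:UV} give
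\begin{equation}\label{eq:U2X}
\norm v_{X_N}\lesssim\norm v_{U^2},\qquad \norm{P_N\cD F}_{X_N}\lesssim\norm F_{L^1_tL^2_{x,y}}.
\end{equation}
The operator $Q_{K_1}Q_K$ vanishes unless $K/2\le K_1\le2K$. Hence the same proposition with $f=0$ gives
\begin{equation}\label{eq:thinX}
\norm{Q_KP_N\cD(F\,S(t)g)}_{X_N}\lesssim K^{-1/4}N_+^{-1/2}\norm F_{L^2_{t,x,y}},\qquad g\in\cT(K,N').
\end{equation}
Finally, if $I$ is cut into consecutive intervals $J_k$, the definitions show that
\begin{equation}\label{eq:glue}
\norm v_{X_N(I)}^2\lesssim\sum_k\norm v_{X_N(J_k)}^2 .
\end{equation}

Let $X^s=X^s(I)$ be the Banach space of $v\in C(I,H^s)$ such that
\[
\norm v_{X^s}^2=\sum_NN^{2s}\norm{P_Nv}_{X_N}^2<\infty .
\]
On a longer interval we ask that the restrictions to unit subintervals lie in $X^s$. To measure the gain from short times we set
\[
\gamma(N)=\min\{1,|I|N^4\}^{1/99},\qquad \norm u_{Z^s}^2=\sum_N\gamma(N)^2N^{2s}\norm{P_Nu}_{Y_N}^2 .
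\]
Then
\begin{equation}\label{eq:Z}
\norm{S(t)f+v}_{Z^s}\lesssim\norm f_{\cH^s}+\norm v_{X^s}.
\end{equation}
For fixed $f\in\cH^s$ and $v\in X^s$, the left side tends to zero as $I$ shrinks to a point, by dominated convergence.

\section{Trilinear estimates}\label{sec:tri}

\subsection{Products of two waves}

\begin{lem}\label{lem:prod}
Let $u,u'$ have frequencies $N,N'$, with $\norm u_{Y_N},\norm{u'}_{Y_{N'}}\le1$, and let $K\lesssim N$. Then
\begin{align}
\norm{Q_Ku\cdot u'}_{L^2_{t,x,y}}&\lesssim K^{-1/2}r^{1/4},\label{eq:p1}\\
\norm{P_{N'}\cD(Q_Ku\cdot F)}_{X_{N'}}&\lesssim K^{-1/2}(K/N)^{1/4}r^{1/4}\norm F_{L^2_{t,x,y}},\label{eq:p2}\\
\norm{Q_KP_N\cD(u'F)}_{X_N}&\lesssim K^{-1/2}(K/N)^{1/4}r^{1/4}\norm F_{L^2_{t,x,y}}.\label{eq:p3}
\end{align}
\end{lem}

\begin{proof}
We have $w\sim(K/N)^{1/4}$ on the spectrum of $Q_Ku$. Restrict the free part of $u$ to that set in frequency and use \eqref{eq:U2X}. This gives
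\begin{equation}\label{eq:split1}
Q_Ku=Q_Kv,\qquad\norm v_{X_N}\lesssim(N/K)^{1/4}.
\end{equation}
Next write $u'=S(t)f'+v'$ with $\norm{f'}_\cH+\norm{v'}_{X_{N'}}\le2$, and let $\kappa=c_0\min\{K,N'\}$. The function $Q_{\le\kappa}f'$, understood as zero if $\kappa<1$, lies in $C(N')^{1/4}\cT(K,N')$. The rest of $f'$ has $L^2$ norm $O((N'/\kappa)^{1/4})$, and $N'/\kappa\lesssim N_+/K$. Thus
\begin{equation}\label{eq:split2}
u'=C(N')^{1/4}S(t)g+\tilde u,\qquad g\in\cT(K,N'),\qquad\norm{\tilde u}_{V^2}\lesssim(N_+/K)^{1/4}.
\end{equation}
Note also that $(NN')^{1/4}N_+^{-1/2}=r^{1/4}$.

By \eqref{eq:split1}, \eqref{eq:split2}, the definition of $X_N$ and \eqref{eq:V2}, the left side of \eqref{eq:p1} is
\[
\lesssim\Big(\frac NK\Big)^{1/4}N_+^{-1/2}\Big[\Big(\frac{N'}K\Big)^{1/4}+r^{1/4}\Big(\frac{N_+}K\Big)^{1/4}\Big]\lesssim K^{-1/2}r^{1/4}.
\]
By \eqref{eq:split1}, \eqref{eq:V2dual} and \eqref{eq:U2X}, the constant in \eqref{eq:p2} is
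\[
\lesssim(N/K)^{1/4}r^{1/4}N_+^{-1/2}\le(KN)^{-1/4}r^{1/4}.
\]
By \eqref{eq:split2}, \eqref{eq:thinX}, \eqref{eq:V2dual} and \eqref{eq:U2X}, the constant in \eqref{eq:p3} is
\[
\lesssim N_+^{-1/2}\Big[\Big(\frac{N'}K\Big)^{1/4}+r^{1/4}\Big(\frac{N_+}K\Big)^{1/4}\Big]\lesssim(KN)^{-1/4}r^{1/4}.\qedhere
\]
\end{proof}

\subsection{Main estimates}

Given $N_1,\dots,N_4$, we denote their decreasing rearrangement by $N_{(1)}\geq\dots\geq N_{(4)}$.

\begin{prop}\label{prop:dyadic}
Let $u_j$ have frequency $N_j$ for $j=1,2,3$. Then
\[
\norm{P_{N_4}\cD\cN(u_1,u_2,u_3)}_{X_{N_4}}\lesssim\Big(\frac{N_{(3)}N_{(4)}}{N_{(1)}^2}\Big)^{1/4}\prod_{j=1}^3\norm{u_j}_{Y_{N_j}},
\]
and the left side vanishes unless $N_{(1)}\sim N_{(2)}$.
\end{prop}

\begin{proof}
The last statement follows by looking at the spectra. Normalize the three norms to one. Expand $u_j=\sum_{K_j}Q_{K_j}u_j$, and group the terms according to $K=\max_jK_j$. Each $K$ gives $O(1)$ terms
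\[
\cN(Q^1u_1,Q^2u_2,Q^3u_3).
\]
Here each $Q^j$ is either $Q_{K_j}$ with $K/16\le K_j\le K$, in which case we call $j$ \emph{large}, or $Q_{\le K/32}$. At least one $Q^j$ equals $Q_K$.

On these spectra $\pa_x$ and $\Lambda(D)$ act as multipliers of size $K$, by Lemma \ref{lem:kernel}. So each term is $K$ times an integral of products of translates of $Q^1u_1$, $\overline{Q^2u_2}$ and $Q^3u_3$, against a measure of bounded total variation. Our norms do not see translations or conjugation. It is therefore enough to estimate
\[
K\norm{P_{N_4}\cD(Q^1u_1\cdot Q^2u_2\cdot Q^3u_3)}_{X_{N_4}}.
\]
There are two cases.

\begin{enumerate}
\item Two indices $a,b$ are large. Let $c$ be the third one. Apply \eqref{eq:p1} to $F=Q^au_a\cdot Q^cu_c$, and \eqref{eq:p2} to $Q^bu_b\cdot F$. The resulting bound is
\[
(K/N_b)^{1/4}\,r(N_a,N_c)^{1/4}\,r(N_b,N_4)^{1/4},
\]
and the term vanishes unless $K\lesssim N_b$. We are free to exchange $a$ and $b$.

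\item Only one index $a$ is large. Let $c,d$ be the others. Then $|\xi|\sim K$ on the spectrum of the product, so we may insert a sum of $O(1)$ operators $Q_{K_4}$ with $K_4\sim K$. Apply \eqref{eq:p1} to $F=Q^au_a\cdot Q^cu_c$, and \eqref{eq:p3} to $Q^du_d\cdot F$. The resulting bound is
\[
(K/N_4)^{1/4}\,r(N_a,N_c)^{1/4}\,r(N_d,N_4)^{1/4},
\]
and the term vanishes unless $K\lesssim N_4$. We are free to exchange $c$ and $d$.
\end{enumerate}

In each case, two of the three ways of splitting $\{1,2,3,4\}$ into pairs are available. Only one splitting puts the two highest frequencies together, so we can choose one that separates them. The product of the two ratios $r$ is then $\sim N_{(3)}N_{(4)}/N_{(1)}^2$. The remaining factor is summable over dyadic $K$.
\end{proof}

\begin{prop}\label{prop:tri}
For $s\geq0$,
\begin{equation}\label{eq:tri}
\norm{\cD\cN(u_1,u_2,u_3)}_{X^s}\lesssim_s\sum_{j=1}^3\norm{u_j}_{Z^s}\prod_{k\neq j}\norm{u_k}_{Z^0}.
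\end{equation}
Here the left side is defined as the limit of $\cD\cN(P_{\le N}u_1,P_{\le N}u_2,P_{\le N}u_3)$, which exists in $X^s$.
\end{prop}

\begin{proof}
The constant in Proposition \ref{prop:dyadic} is at most $(N_{(4)}/N_{(1)})^{1/4}$. It can also be replaced by $|I|N_{(1)}^4$. This follows from \eqref{eq:U2X}, Bernstein's inequality and the bound $\norm u_{L^\infty_tL^2}\lesssim N^{1/4}\norm u_{Y_N}$. Take the geometric mean of these two constants with exponents $\frac{32}{33}$ and $\frac1{33}$ when $|I|N_{(4)}^4\le1$, and the first constant otherwise. We obtain
\[
\Big(\frac{N_{(4)}}{N_{(1)}}\Big)^{4/33}\min\{1,|I|N_{(4)}^4\}^{1/33}\le\Big(\frac{N_{(3)}N_{(4)}}{N_{(1)}^2}\Big)^{2/33}\gamma(N_1)\gamma(N_2)\gamma(N_3).
\]
Since $N_4\lesssim\max\{N_1,N_2,N_3\}$, we can move the weight $N_4^s$ to the input of highest frequency. For nonnegative sequences $a^1,\dots,a^4$ we have
\[
\sum_{N_{(1)}\sim N_{(2)}}\Big(\frac{N_{(3)}N_{(4)}}{N_{(1)}^2}\Big)^{2/33}\prod_{j=1}^4a^j_{N_j}\lesssim\prod_{j=1}^4\|a^j\|_{\ell^2}.
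\]
To see this, sum geometric series in the two lower frequencies and use the Cauchy--Schwarz inequality in the two higher ones. Duality in $\ell^2$ gives \eqref{eq:tri}, and dominated convergence gives the existence of the limit.
\end{proof}

\section{Contraction mapping argument}\label{sec:contraction}

\subsection{Proof of Theorem \ref{thm:main}}

Put $z=S(t)u_0$. We look for $u=z+v$, where $v\in X^s$ is a fixed point of
\[
\Psi(v)=\cD\cN(z+v,z+v,z+v).
\]

\textbf{Step 1: existence.} Suppose that $\norm z_{Z^s}<\delta$. If $v,v'$ lie in the closed ball of radius $\delta$ in $X^s$, then \eqref{eq:tri} and \eqref{eq:Z} give
\[
\norm{\Psi(v)}_{X^s}\lesssim_s\delta^3,\qquad\norm{\Psi(v)-\Psi(v')}_{X^s}\lesssim_s\delta^2\norm{v-v'}_{X^s}.
\]
So $\Psi$ is a contraction of that ball for a small $\delta=\delta_s$. It is a bounded real polynomial in $(u_0,v)$. By the analytic implicit function theorem, the fixed point is real analytic in $u_0$ on the open set $\{u_0\in\cH^s:\norm z_{Z^s}<\delta_s\}$. For any $N_0$,
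\begin{equation}\label{eq:small}
\norm z_{Z^s}\lesssim_s\norm{P_{>N_0}u_0}_{\cH^s}+(TN_0^4)^{1/99}\norm{u_0}_{\cH^s}.
\end{equation}
Hence this open set contains any given compact subset of $\cH^s$ once $T$ is small.

\textbf{Step 2: uniqueness.} Let $z+v$ and $z+v'$ be solutions with $v,v'\in X^0$. Their $Z^0$ norms are as small as we wish on a short interval $[0,T']$. There \eqref{eq:tri} gives $\norm{v-v'}_{X^0}\le\frac12\norm{v-v'}_{X^0}$, so $v=v'$. The argument can be restarted at any time $t_0$, because
\[
u(t)-S(t-t_0)u(t_0)=v(t)-S(t-t_0)v(t_0)\in X^0 .
\]
Thus $v=v'$ throughout. By \eqref{eq:glue}, local solutions can be joined into a maximal one. We denote its lifespan in the class $z+X^s$ by $T^*_s$.

\textbf{Step 3: regularity.} Suppose that $T_s^*<T_0^*$. Choose $t_0<T_s^*$ so close to $T_s^*$ that the $Z^0$ norm of $u$ on $[t_0,T_s^*]$ is small in terms of $s$. Put $\tilde v=u-S(t-t_0)u(t_0)$. For every $t_1\in(t_0,T_s^*)$, \eqref{eq:tri} gives
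\[
\norm{\tilde v}_{X^s([t_0,t_1])}\le\tfrac12\big(\norm{u(t_0)}_{\cH^s}+\norm{\tilde v}_{X^s([t_0,t_1])}\big).
\]
Letting $t_1\to T_s^*$, we get $\tilde v\in X^s([t_0,T_s^*])$. Then $u(T_s^*)\in\cH^s$, and Step 1 extends the solution. This is a contradiction, so $T_s^*=T_0^*$.

For $T<T^*$ the set $u([0,T])$ is compact in $\cH^s$. Analyticity on $[0,T]$ follows by composing finitely many of the maps of Step 1. Finally, if $u_0\in H^s$ then both $z$ and $v$ lie in $C([0,T],H^s)$, which gives the statement in $H^s$. \qed

\begin{rk}\label{rk:blowup}
If $u_0\in L^2$, approximation by $H^\infty$ data shows that the mass is conserved. By \eqref{eq:small} with $s=0$, there is then an absolute constant $\delta_*>0$ such that
\[
T^*<\infty\quad\Longrightarrow\quad\liminf_{t\to T^*}\norm{P_{>N_0}u(t)}_\cH\geq\delta_*\quad\text{for every }N_0 .
\]
In particular we recover the global existence for small mass of \cite{MPS}.
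\end{rk}

\subsection{Proof of Theorem \ref{thm:unique}}

We use time intervals whose length depends on the frequency, an idea of Koch and Tzvetkov \cite{KTz}. Recall two standard product laws in $\R^2$: $H^{2/3}\cdot H^{2/3}\subset H^{1/3}$, and $H^1\cap L^\infty$ multiplies $H^\sigma$ into itself for $0\le\sigma<1$. A function $\chi$ of frequency $N$ has norm $O(N\norm\chi_{L^2})$ in $H^1\cap L^\infty$.

Test $\cN$ against such a $\chi$. In the local terms, pair the differentiated factor, which lies in $H^{-1/3}$, with the product of the others. In the nonlocal term, pair $\Lambda(D)(u_1\bar u_2)\in H^{-2/3}$ with $\chi u_3$. This gives
\begin{equation}\label{eq:23}
\norm{P_N\cN(u_1,u_2,u_3)}_{L^2}\lesssim N\prod_{j=1}^3\norm{u_j}_{H^{2/3}}.
\end{equation}

Let $u\in L^\infty(I,H^{2/3})$ be a solution. Constants may now depend on its norm. By \eqref{eq:23}, $\cN(u,u,u)$ is the limit in $L^1_tH^{-2}$ of its values on $P_{\le N}u$, and the Duhamel formula holds. By Step 2 above, it suffices to show that $u\in X^0$.

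From \eqref{eq:23} and \eqref{eq:U2X} we have
\begin{equation}\label{eq:short}
\norm{P_Nu}_{X_N(J)}\lesssim N^{-2/3}+|J|N\lesssim N^{-2/3}\qquad\text{if }|J|\le N^{-5/3}.
\end{equation}
We claim that the bound $N^{-2/3}$ persists for $|J|\le N^{-7/6}$. Write the Duhamel formula from the left endpoint of $J$, and consider the contribution to $P_Nu$ of inputs with frequencies $N_1,N_2,N_3$. Put $N_4=N$, and cut $J$ into $O(N^{-7/6}N_{(1)}^{5/3})$ intervals of length at most $N_{(1)}^{-5/3}$. On each of them we apply Proposition \ref{prop:dyadic} and \eqref{eq:short}. The Duhamel term generated on one of these intervals vanishes to its left and is a free wave to its right. By the triangle inequality, the contribution has norm in $X_N(J)$ at most a constant times
\[
N^{-7/6}N_{(1)}^{7/6}\,(N_{(3)}N_{(4)})^{1/4}(N_1N_2N_3)^{-2/3}.
\]
This expression is symmetric in the inputs, so assume $N_1\geq N_2\geq N_3$.
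\begin{itemize}
\item If $N_1\sim N$, we use $N_{(3)}N_{(4)}\le N_2N_3$. These terms add up to $O(N^{-2/3})$.
\item If $N_1\gg N$, then $N_1\sim N_2$, and we use $N_{(3)}N_{(4)}\le N_3N$. These terms add up to $O(N^{-11/12}\sum_{N_1\geq N}N_1^{-1/6})=O(N^{-2/3})$.
\end{itemize}
This proves the claim. Covering $I$ by $O(N^{7/6})$ such intervals and using \eqref{eq:glue}, we get
\[
\norm{P_Nu}_{X_N(I)}\lesssim N^{7/12-2/3}=N^{-1/12}.
\]
Hence $u\in X^0$. \qed

\section{Ill-posedness}\label{sec:ill}

\subsection{Main idea}

Both negative results come from the first nonlinear iterate
\[
\Gamma_t(f_1,f_2,f_3)=S(-t)\,\cD\cN(Sf_1,Sf_2,Sf_3)(t).
\]
Up to a nonzero constant, its Fourier transform at $\zeta$ is
\begin{equation}\label{eq:iterate}
\int_{\zeta_1-\zeta_2+\zeta_3=\zeta}q(\zeta_1,\zeta_2,\zeta_3)\Big(\int_0^te^{it'\Omega}dt'\Big)\widehat{f_1}(\zeta_1)\overline{\widehat{f_2}(\zeta_2)}\widehat{f_3}(\zeta_3)\,d\zeta_1d\zeta_2,
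\end{equation}
where
\begin{align*}
q&=\tfrac{64}3+24\xi_3-4\xi_2+8\Lambda(\zeta_1-\zeta_2),\\
\Omega&=\phi(\zeta)-\phi(\zeta_1)+\phi(\zeta_2)-\phi(\zeta_3).
\end{align*}
If $|t\Omega|\le1$, the time integral has real part at least $t/2$. We will choose data with nonnegative Fourier transforms, supported where the symbol is positive, so that no cancellation occurs.

For Theorem \ref{thm:optimal} this suffices, by the argument of Bourgain \cite{Bourgain} that was applied to \eqref{eq:Dysthe} in \cite{GKS}. For Theorem \ref{thm:inflation} we must also control all higher iterates, and we follow the power series method of \cite{BT,Kishimoto,Oh}.

\subsection{Proof of Theorem \ref{thm:optimal}}

Let $f,g\in L^2$ have compact spectrum. By Theorem \ref{thm:main}, the third derivative of the flow at the origin in the directions $(f,f,g)$ is
\[
2S(t)\big[\Gamma_t(f,f,g)+\Gamma_t(g,f,f)+\Gamma_t(f,g,f)\big].
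\]
Replacing $f$ by $if$ changes the sign of the last term only. The hypothesis therefore implies that, for all $t$ in a fixed interval $[0,T_0]$,
\begin{equation}\label{eq:C3}
\norm{\Gamma_t(f,f,g)+\Gamma_t(g,f,f)}_{H_m}\lesssim\norm f_{H_m}^2\norm g_{H_m}.
\end{equation}

Fix $K$ and $M$. Let $\widehat f$ and $\widehat g$ be the indicator functions of the following rectangles $B$ and $B'$:
\begin{enumerate}
\item if $K\le M$, put $b=(KM)^{1/2}$ and
\[
B=[K,2K]\times[M,M+b],\qquad B'=[M,M+K]\times[b,2b];
\]
\item if $K>M$, put $B=B'=[K,K+M]\times[M,2M]$.
\end{enumerate}
In both cases $B'$ is a translate of $B$. We have $m\sim m(K,M)$ on $B$, and $m$ is comparable to a constant on $B'$.

Let $\zeta_1,\zeta_2\in B$ and $\zeta_3,\zeta\in B'$, with $\eta=\zeta_1-\zeta_2=\zeta-\zeta_3$. The symbol of the sum in \eqref{eq:C3} satisfies
\[
q(\zeta_1,\zeta_2,\zeta_3)+q(\zeta_3,\zeta_2,\zeta_1)\geq24(\xi_1+\xi_3)-8\xi_2\gtrsim\max\{K,M\}.
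\]
Moreover
\[
\Omega=\int_0^1\eta\cdot\big[\nabla\phi(\zeta_3+\theta\eta)-\nabla\phi(\zeta_2+\theta\eta)\big]\,d\theta .
\]
In case (1) we have $|\pa_\xi\phi|\lesssim M^2$ and $|\pa_\mu\phi|\lesssim Mb$ on $B\cup B'$, so $|\Omega|\lesssim KM^2+Mb^2\sim KM^2$. In case (2) we have $|\eta|\lesssim M$, and $\nabla\phi$ varies by $O(KM)$ on $B$, so again $|\Omega|\lesssim KM^2$.

Take $t=c/(KM^2)$, with $c$ small in terms of $T_0$. For each $\zeta\in B'$, the pairs $(\zeta_1,\zeta_2)\in B\times B$ with $\zeta_3\in B'$ form a set of measure $\gtrsim|B|^2$. By \eqref{eq:iterate}, the Fourier transform of the sum in \eqref{eq:C3} has modulus $\gtrsim t\max\{K,M\}|B|^2$ on $B'$. The values of $m$ on $B'$ cancel from the two sides of \eqref{eq:C3}, and we are left with
\[
m(K,M)^2\gtrsim\frac{\max\{K,M\}\,|B|}{KM^2}=\min\{1,K/M\}^{1/2}\sim w(K,M)^2 .
\]
Since $m$ and $w$ are admissible, $m\gtrsim w$ everywhere. \qed

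\subsection{Proof of Theorem \ref{thm:inflation}}

By density we may assume that $\widehat f$ is bounded and compactly supported. Put $\sigma=-s>0$. For $N$ large let
\[
\ell=\log N,\qquad n=N/\ell,\qquad\lambda=N^\sigma\ell^{-\sigma/2},\qquad B=[-n,n]^2,
\]
and define $u_0=f+g$, where
\[
\widehat g=\frac\lambda n\big(\mathbf 1_{(N,0)+B}+\mathbf 1_{(2N,0)+B}\big).
\]
Then $\norm g_{H^s}\sim\ell^{-\sigma/2}\to0$. Also $\norm{u_0}_{L^2}\sim\lambda$ and $\alpha:=\|\widehat{u_0}\|_{L^1}\sim\lambda n$.

\textbf{Step 1.} Set $u^{(0)}=S(t)u_0$ and
\[
u^{(k)}=\sum_{k_1+k_2+k_3=k-1}\cD\cN(u^{(k_1)},u^{(k_2)},u^{(k_3)}).
\]
The spectrum of $u^{(k)}$ lies in $\{|\zeta|\le3N(2k+1)\}$, so $|q|\lesssim kN$ in the $k$-th sum. The factor $k$ is cancelled by the time integration. By Young's inequality and induction,
\[
\big\|\widehat{u^{(k)}}(t)\big\|_{L^p}\le d_k(CN\alpha^2t)^k\,\|\widehat{u_0}\|_{L^p},\qquad p=1,2.
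\]
Here $d_0=1$ and $d_k=\sum d_{k_1}d_{k_2}d_{k_3}$, so that $d_k=\frac1{2k+1}\binom{3k}k\le7^k$.

Take $t=\theta/(N\alpha^2)$, with $\theta>0$ a small constant. Then $\sum_ku^{(k)}$ converges in $C([0,t],H^j)$ for every $j$, and it solves \eqref{eq:normal}. By uniqueness it is the solution $u$ of Theorem \ref{thm:main}, and $t<T^*$. Moreover
\[
\sum_{k\geq2}\|u^{(k)}(t)\|_{L^2}\lesssim\theta^2\lambda,\qquad tN^3\sim\theta\ell^2/\lambda^2\to0 .
\]

\textbf{Step 2.} We examine the frequencies in $B$. For $\zeta\in B$, the only contribution to $\Gamma_t(g,g,g)$ comes from $\zeta_1,\zeta_3\in(N,0)+B$ and $\zeta_2\in(2N,0)+B$. There $q=24N+O(n)$ and $|t\Omega|\le1$. By \eqref{eq:iterate},
\[
\big|\widehat{\Gamma_t(g,g,g)}(\zeta)\big|\gtrsim tN(\lambda/n)^3n^4\sim\theta\lambda/n\qquad\text{on }B.
\]
The terms of $u^{(1)}(t)$ that contain $f$ have $L^2$ norm $\lesssim tN\alpha^2\norm f_{L^2}=O(1)$. The Fourier transform of $u^{(0)}(t)$ also has norm $O(1)$ in $L^2(B)$. Hence
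\[
\|\widehat u(t)\|_{L^2(B)}\geq c\theta\lambda-C\theta^2\lambda-O(1)\gtrsim\theta\lambda,
\]
if $\theta$ is fixed small and $N$ is large. We conclude that
\[
\norm{u(t)}_{H^s}\gtrsim n^{-\sigma}\theta\lambda=\theta\ell^{\sigma/2}\to\infty,
\]
while $t\to0$ and $u_0\to f$ in $H^s$. \qed

\begin{rk}\label{rk:23}
In the definition of $g$, take $\lambda=n$ and let $\ell$ be a large constant. The computation of Step 2 shows that the Fourier transform of $\cN(g,g,g)$ has constant phase and modulus $\gtrsim N^5$ on the unit ball. On the other hand $\norm g_{H^s}^3\sim N^{3+3s}$. So for $s<2/3$ the nonlinearity does not extend continuously from $H^s$ to distributions.
\end{rk}

\appendix

\section{Technical results}

A \emph{$U^p$ atom} is a function $\sum_k\mathbf 1_{[t_k,t_{k+1})}(t)S(t)f_k$, where $(t_k)$ is a finite partition of $I$ and $\sum_k\norm{f_k}_{L^2}^p\le1$. The space $U^p$ consists of the sums $\sum_jc_ja_j$ of atoms with $(c_j)\in\ell^1$, normed by the infimum of $\sum_j|c_j|$. The space $V^2$ consists of the right-continuous $u:I\to L^2$ for which
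\[
\norm u_{V^2}=\sup_t\norm{u(t)}_{L^2}+\sup_{(t_k)}\Big(\sum_k\norm{S(-t_{k+1})u(t_{k+1})-S(-t_k)u(t_k)}_{L^2}^2\Big)^{1/2}
\]
is finite. The right endpoint of $I$ is disregarded. Sharp frequency projections are contractions on these spaces, so a function with spectrum in a given set decomposes into atoms with spectrum in that set.

The following facts are proved in Section 2 of \cite{HHK}; see in particular Theorem 2.8 and Propositions 2.10 and 2.20 there.

\begin{lem}\label{lem:UV}
\begin{enumerate}
\item[(i)] The embeddings $U^2\subset V^2\subset U^4$ are continuous.
\item[(ii)] If $F\in L^1(I,L^2)$, then
\[
\norm{\cD F}_{U^2}\lesssim\sup_{\norm a_{V^2}\le1}\Big|\int_I\!\int_{\R^2}F\bar a\Big| .
\]
\item[(iii)] Let $\mathcal L$ be a linear map into a Banach space, with norm at most $C_2$ on $U^2$ and at most $C_4$ on $U^4$. Then its norm on $V^2$ is $O(C_2\log(2+C_4/C_2))$.
\end{enumerate}
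\end{lem}

The last lemma handles the nonlocal term.

\begin{lem}\label{lem:kernel}
The symbol $\psi(\xi/K)\Lambda(\zeta)$ defines a multiplier of size $K$.
\end{lem}

\begin{proof}
By homogeneity we may take $K=1$. Split the symbol smoothly into pieces supported where $|\zeta|\sim2^j$, $j\in\mathbb Z$. For $2^j\lesssim1$ the piece has size $2^j$, by scaling. For $2^j\gg1$ it is supported in $\{|\xi|\lesssim1,\ |\mu|\sim2^j\}$, and its derivatives $\pa_\xi^a\pa_\mu^b$ are $O(2^{-j(1+b)})$. So it has size $2^{-j}$. These bounds are summable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I.~Bejenaru and T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. \textbf{233} (2006), 228--259.

\bibitem{BG} A.~Belloni and F.~Giuliani, \emph{Global well-posedness and uniform long-time control for a class of periodic NLS-Dysthe equations}, arXiv:2610.14786.

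\bibitem{Bourgain} J.~Bourgain, \emph{Periodic Korteweg de Vries equation with measures as initial data}, Selecta Math. \textbf{3} (1997), 115--159.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{CK} S.~Correia and S.~Kinoshita, \emph{Global well-posedness and scattering for the 2D modified Zakharov-Kuznetsov equation}, arXiv:2507.23397.

\bibitem{Dysthe} K.~B. Dysthe, \emph{Note on a modification to the nonlinear Schr\"odinger equation for application to deep water waves}, Proc. R. Soc. Lond. A \textbf{369} (1979), 105--114.

\bibitem{FarSap} M.~Farazmand and T.~Sapsis, \emph{Reduced-order prediction of rogue waves in two-dimensional deep-water waves}, J. Comput. Phys. \textbf{340} (2017), 418--434.

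\bibitem{GKS} R.~Grande, K.~M. Kurianski and G.~Staffilani, \emph{On the nonlinear Dysthe equation}, Nonlinear Anal. \textbf{207} (2021), 112292; arXiv:2006.13392.

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941; erratum, \textbf{27} (2010), 971--972.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations, Part IV: general dispersion relations}, arXiv:2410.10052.

\bibitem{KPV2} C.~Kenig, G.~Ponce and L.~Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KPV} C.~Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

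\bibitem{Kishimoto} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. \textbf{18} (2019), 1375--1402.

\bibitem{KochSaut} H.~Koch and J.-C. Saut, \emph{Local smoothing and local solvability for third order dispersive equations}, SIAM J. Math. Anal. \textbf{38} (2007), 1528--1541.

\bibitem{KTz} H.~Koch and N.~Tzvetkov, \emph{On the local well-posedness of the Benjamin-Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), 1449--1464.

\bibitem{MPS} R.~Mosincat, D.~Pilod and J.-C. Saut, \emph{Global well-posedness and scattering for the Dysthe equation in $L^2(\R^2)$}, J. Math. Pures Appl. \textbf{149} (2021), 73--97.

\bibitem{NPT} A.~Nachman, P.~Perry and D.~Tataru, \emph{Large data global well-posedness for the modified Novikov-Veselov system}, arXiv:2511.21564.

\bibitem{Oh} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. \textbf{60} (2017), 259--277.

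\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{TZ} L.~Tu and Y.~Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\end{thebibliography}

\end{document}
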